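\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}{\overline{a}}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\title{Small forces in the $q$-model of bead packs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the probability that a bead deep inside a pile carries a very small load in the $q$-model, in every dimension. Suppose that each bead has $N$ supports, and that the fraction of its load sent to each one has a bounded density with a positive limit at zero. Then the density of the load is asymptotic to a constant times $v^{N-1}$ at zero. This is the mean-field prediction of Coppersmith, Liu, Majumdar, Narayan and Witten, which had been verified only for Dirichlet fractions. For fractions with thin tails we find the growth of all negative moments of the load, and mean-field theory can fail. If the fractions are bounded away from zero, the load is below $\eps$ with probability $\exp(-\Theta(\log^N(1/\eps)))$. As an application, the logarithm of a typical transition probability of the associated random walk in random environment, once centered, converges in all moments.
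\end{abstract}

\maketitle

\section{Introduction}

This article is about the chance that a bead deep inside a random pile carries almost no load. We work with the $q$-model, in which beads of unit weight are stacked in layers and each bead rests on $N$ beads of the layer below. A bead divides its load among these supports in random proportions, independently of all other beads. The load at depth $D$, divided by $D$, converges in law to a random variable $W$. The model was introduced by Liu et al.\ \cite{Liu} to explain force measurements in bead packs, and was analyzed by Coppersmith, Liu, Majumdar, Narayan and Witten \cite{CLMNW}. They solved it for a sequence of Dirichlet laws of the proportions, under which the loads in a layer are independent gamma variables. For other laws they used a mean-field approximation, which treats neighboring loads as independent. It predicts that for generic continuous laws the density of $W$ is proportional to $v^{N-1}$ as $v\to0$ \cite[Sec.~II.D.2]{CLMNW}. Claudin, Bouchaud, Cates and Wittmer \cite[Sec.~2.1]{CBCW} extended the prediction to $v^{N\gamma-1}$ when a single fraction has density of order $u^{\gamma-1}$ at zero. See \cite{SHSS} for the relation between small loads, contact geometry and experiments.

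The same object occurs in probability under other names. The proportions are the transition probabilities of a random walk in an i.i.d.\ space-time environment \cite{BMP,RAS,DP}, and $W$ is the invariant density of the environment seen from the walk. It is also the random factor in the local limit theorem for such walks; see \cite{BCR,DG} for related settings. The dual recursion is a random average process in the sense of \cite{FF}. Barraquand, Hartmann and Le Doussal \cite{BHL} recently studied the Dirichlet walk on the lattice used here. From the local limit theorem they identified the limiting variance of the logarithm of a typical transition probability, and they confirmed the value numerically.

We consider three questions. (i) Is the mean-field law for small loads correct on the lattice? (ii) What replaces it when very small fractions are rare or impossible? (iii) Can the left tail of the transition probabilities be controlled uniformly in time, so that their logarithms converge in all moments?

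The mean-field equation is a fixed point equation for a smoothing transform, and the left tails of such fixed points are well understood \cite{QLiu}. Those results rest on the independence of subtrees. On the lattice, neighboring beads receive their loads from almost the same part of the pile. Snoeijer and van Leeuwen \cite{SvL} found that, among symmetric laws, only the Dirichlet laws give independent loads, and that otherwise higher correlations decay like a power of the distance. One must therefore exclude the possibility that a large region of the pile steers weight away from a bead more cheaply than the bead's own $N$ contacts can. We know of no earlier rigorous result on the small-force law outside the Dirichlet family.

We answer all three questions for fractions that have a negative moment of some order. Theorem \ref{thm:moments} gives the range of finite negative moments of $W$. Theorem \ref{thm:sharp} gives the exact asymptotics of its distribution function and density, and proves the predictions of \cite{CLMNW,CBCW} in every dimension. For fractions with all negative moments, Theorem \ref{thm:thin} gives matching bounds on the growth of the negative moments of $W$. It reveals a transition: once small fractions are rare enough, the collective mechanism does win, and mean-field theory can be wrong even on the logarithmic scale (Corollary \ref{cor:thin} and Remark \ref{rem:mf}). Theorem \ref{thm:kernel} answers question (iii).

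The main tool is a supermartingale for the dual recursion. It shows that the loads in a layer are dominated, in the sense of Laplace transforms, by independent gamma variables with a small shape parameter (Proposition \ref{prop:gamma}). The comparison is crude at one bead but gains a fixed power for each additional bead. This lets us reduce each question to finitely many layers, where we adapt familiar arguments. These are the disjoint paths of first passage percolation \cite{CD} and the flow given by P\'olya's urn \cite{LP}. Regimes similar to those of Corollary \ref{cor:thin} are known for lower large deviations of last passage times and polymer free energies \cite{BA,CGM}. For Theorem \ref{thm:kernel} we also use a weighted logarithmic functional in the manner of Nash \cite{Nash}, and the renewal method for second moments of gradients due to Banerjee and Burdzy \cite[Sec.~5]{BB} (see also \cite{Sau}).

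Several problems remain. We do not treat laws with an atom at zero, for which $W$ vanishes with positive probability. We do not identify the constants in Corollary \ref{cor:thin}. We expect that the first assertion of Theorem \ref{thm:kernel} holds in the full range of exponents given by Theorem \ref{thm:moments}, but we prove it only for small exponents.

The model and the results are stated in Section \ref{sec:main}, and standard facts are collected in Section \ref{sec:prelim}. Section \ref{sec:gamma} contains the comparison with gamma variables. We prove Theorems \ref{thm:moments} and \ref{thm:sharp} in Section \ref{sec:poly}, Theorem \ref{thm:thin} and its corollary in Section \ref{sec:thin}, and Theorem \ref{thm:kernel} in Section \ref{sec:kernel}.

\section{Model definition and main results}\label{sec:main}

Fix $N\ge2$ and put $d=N-1$. The beads are the points $n\in\Z^N$, and the height of $n$ is $|n|=n_1+\dots+n_N$. Bead $n$ rests on $n-e_1,\dots,n-e_N$, where $e_1,\dots,e_N$ is the standard basis. Thus $N=2$ is the triangular packing and $N=3$ is the face-centered cubic packing.

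Let $q=(q(1),\dots,q(N))$ be a random probability vector with mean $p=(p_1,\dots,p_N)$, and let $(q_n)_{n\in\Z^N}$ be independent copies of $q$. Bead $n$ sends the fraction $q_n(i)$ of its load to $n-e_i$. In a pile that occupies the heights below $D$, the loads are given by $w_D(n)=0$ for $|n|\ge D$ and
\[
w_D(n)=1+\sum_{i=1}^N q_{n+e_i}(i)\,w_D(n+e_i),\qquad |n|<D.
\]

Let $a(n)$ be the fraction of the weight of bead $n$ that is carried by the origin. Then $a(0)=1$, $a(n)=0$ for $n\notin\Z_+^N$, and
\begin{equation}\label{eq:dual}
a(n)=\sum_{i=1}^N q_n(i)\,a(n-e_i),\qquad n\in\Z_+^N\setminus\{0\}.
\end{equation}
Equivalently, $a(n)$ is the probability, given the environment, that a walk started at $n$ and stepping from $m$ to $m-e_i$ with probability $q_m(i)$ visits the origin. Write
\[
H_t=\{n\in\Z_+^N:|n|=t\},\qquad L_t=\#H_t=\binom{t+d}{d},\qquad M_t=\sum_{n\in H_t}a(n),
\]
and $\F_t=\sigma(q_n:|n|\le t)$. By \eqref{eq:dual}, $M_t$ is a non-negative martingale, so it has an almost sure limit $W$. Since $w_D(0)=M_0+\dots+M_{D-1}$, we have $w_D(0)/D\to W$. By translation, $W(n)=\lim_D w_D(n)/D$ exists for every $n$. The field $W(\cdot)$ is stationary, $W(n)$ depends only on the $q_m$ with $|m|>|n|$, and
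\begin{equation}\label{eq:rec}
W(n)=\sum_{i=1}^N q_{n+e_i}(i)\,W(n+e_i),\qquad W=W(0)=\sum_{n\in H_t}a(n)W(n).
\end{equation}

We assume throughout that there is $\delta>0$ with
\begin{equation}\label{eq:A}
\E\, q(i)^{-\delta}<\infty,\qquad 1\le i\le N.
\end{equation}
We will see that then $W>0$ almost surely and $\E W=1$. Define
\[
\gamma_i=\sup\{s:\E\, q(i)^{-s}<\infty\}\in[\delta,\infty],\qquad \kappa=\gamma_1+\dots+\gamma_N .
\]
Our first result says that the exponents of the $N$ contacts of a bead add up.

\begin{theorem}\label{thm:moments}
We have $\E W^{-s}<\infty$ for $0\le s<\kappa$. Moreover, for every $\eps>0$,
\begin{equation}\label{eq:easy}
\PP(W\le\eps)\ge\frac12\prod_{i=1}^N\PP\Big(q(i)\le\frac{\eps}{2N^2}\Big).
\end{equation}
If $q(1),\dots,q(N)$ have the same law, then $\E W^{-s}=\infty$ for $s>\kappa$.
\end{theorem}

The next theorem gives exact asymptotics when the fractions have polynomial tails.

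\begin{theorem}\label{thm:sharp}
Suppose that, for each $i$, the function $u\mapsto\PP(q(i)\le u)$ is regularly varying at zero with index $\gamma_i\in(0,\infty)$. Then
\[
A:=\E\prod_{i=1}^N W(e_i)^{-\gamma_i}\in(0,\infty).
\]

(i) As $\eps\to0$,
\[
\PP(W\le\eps)\sim A\,\frac{\prod_{i}\Gamma(1+\gamma_i)}{\Gamma(1+\kappa)}\prod_{i=1}^N\PP(q(i)\le\eps).
\]

(ii) Suppose also that $q(i)$ has density $u^{\gamma_i-1}h_i(u)$, where $h_i$ is bounded and $h_i(u)\to b_i>0$ as $u\to0$. Then $W$ has a density $g$ such that
\[
g(v)\sim A\,\frac{\prod_i b_i\Gamma(\gamma_i)}{\Gamma(\kappa)}\;v^{\kappa-1},\qquad v\to0 .
\]
\end{theorem}

\begin{remark}\label{rem:generic}
(i) The laws considered in \cite{CLMNW} have density proportional to $\prod_i f(q(i))$ on the simplex. If $f$ is continuous and positive on $[0,1]$, then part (ii) applies with $\gamma_i=1$ and gives $g(v)\sim Cv^{N-1}$. Taking $\gamma_i=\gamma$ gives the exponent $N\gamma-1$ of \cite{CBCW}. The dependence between neighboring loads enters only through the amplitude $A$.

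(ii) The finiteness of $A$ is the central point. H\"older's inequality gives only $A\le\E W^{-\kappa}$, and this moment is infinite in the setting of part (ii).

(iii) In the setting of part (ii) with all $\gamma_i=1$, the contact force $q_0(i)W$ has density $v\mapsto\E[W^{-1}h_i(v/W)]$. As $v\to0$ this tends to $b_i\,\E W^{-1}$, which is finite and positive by Theorem \ref{thm:moments}. So the density of contact forces does not vanish at zero, although the density of loads does (compare \cite{SHSS}).
\end{remark}

We now turn to fractions with all negative moments. For a random variable $X\ge0$ and $u>0$, let $\|X\|_u=(\E X^u)^{1/u}$. Set
\[
\Psi(u)=\log\|1/q(1)\|_u,\qquad G(s)=\sum_{1\le j\le s^{1/d}}\Psi(s/j^d).
\]
The $j$-th term of $G$ is the contribution of the $j$-th layer above the bead.

\begin{theorem}\label{thm:thin}
Suppose that $q(1),\dots,q(N)$ have the same law, that this law is not a point mass, and that $\Psi(u)<\infty$ for all $u$. There is a constant $C$ such that for all $s\ge C$,
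\[
C^{-1}G(s/C)\le\log\|1/W\|_s\le C\,G(Cs).
\]
\end{theorem}

We write $f\asymp g$ if $f/g$ is bounded away from zero and infinity for large values of the argument.

\begin{corollary}\label{cor:thin}
In the setting of Theorem \ref{thm:thin}, suppose that $-\log\PP(q(1)\le e^{-x})\asymp x^\beta$ for some $\beta\in(1,\infty)$, or that $q(1)$ is bounded away from zero, in which case put $\beta=\infty$. Then, as $\ell\to\infty$,
\[
-\log\PP(W\le e^{-\ell})\asymp
\begin{cases}
\ell^{\beta}, & \beta<N,\\
\ell^{N}/(\log\ell)^{N-1}, & \beta=N,\\
\ell^{N}, & \beta>N.
\end{cases}
\]
\end{corollary}

\begin{remark}\label{rem:mf}
For $\beta<N$, the bound \eqref{eq:easy}, which uses only the contacts of the bead, has the correct order. For $\beta\ge N$ it does not.

To compare with mean-field theory, suppose that $q(1)\ge u_0>0$. The mean-field load $V$ has mean one and the same law as $\sum_i\xi_iV_i$, where the $\xi_i$ are copies of $q(1)$, the $V_i$ are copies of $V$, and all are independent. Its Laplace transform satisfies $\varphi(\lambda)\le\varphi(u_0\lambda)^N$. Therefore
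\[
\PP(V\le u_0^k)\le e\,\varphi(u_0^{-k})\le e\,\varphi(1)^{N^k}.
\]
So $-\log\PP(V\le\eps)$ grows at least like a power of $1/\eps$, whereas $-\log\PP(W\le\eps)$ is of order $\log^N(1/\eps)$.
\end{remark}

Our last theorem concerns the transition probabilities themselves. Let $\|\cdot\|$ be the Euclidean norm. For $n\in H_t$ put
\[
\ab(n)=\E a(n)=t!\prod_{i=1}^N\frac{p_i^{n_i}}{n_i!},\qquad Z(n)=\frac{a(n)}{\ab(n)},
\]
and let $\ab=0$ outside $\Z_+^N$. The typical starting points are those in
\[
\mathcal T_R=\big\{n\in\Z_+^N\setminus\{0\}:\ \big\|n-|n|p\big\|\le R\sqrt{|n|}\big\}.
\]

\begin{theorem}\label{thm:kernel}
There is $s_0>0$ such that $\sup_{n\in\mathcal T_R}\E Z(n)^{-s_0}<\infty$ for every $R$. As $|n|\to\infty$ in $\mathcal T_R$, we have $\log Z(n)\to\log W$ in $L^k$ for every $k<\infty$. In particular,
\[
\Var\log a(n)\to\Var\log W<\infty .
\]
\end{theorem}

For Dirichlet fractions $W$ is a gamma variable, and this is the limit stated in \cite{BHL}. Theorem \ref{thm:kernel} justifies the passage to the limit in the moments and extends it to every law satisfying \eqref{eq:A}.

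\section{Preliminaries}\label{sec:prelim}

We recall some facts about regular variation and the multinomial distribution. The letters $c$ and $C$ denote positive constants that depend on $N$ and the law of $q$ and may change from line to line.

Let $X\ge0$ have distribution function $F$ and Laplace transform $\varphi$, and let $0<\gamma<\infty$. By Karamata's theorem \cite[Thm.~1.7.1$'$]{BGT}, $F$ is regularly varying at zero with index $\gamma$ if and only if $\varphi$ is regularly varying at infinity with index $-\gamma$. In that case
\begin{equation}\label{eq:karamata}
\varphi(\lambda)\sim\Gamma(1+\gamma)F(1/\lambda),\qquad\lambda\to\infty .
\end{equation}
Moreover, for each $\eta>0$ there are $C_\eta$ and $\lambda_0$ such that
\begin{equation}\label{eq:potter}
\frac{\varphi(\lambda w)}{\varphi(\lambda)}\le C_\eta\big(w^{-\gamma-\eta}+w^{-\gamma+\eta}\big),\qquad \lambda\ge\lambda_0,\ w>0.
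\end{equation}
For $\lambda w\ge\lambda_0$ this is Potter's bound \cite[Thm.~1.5.6]{BGT}. For $\lambda w<\lambda_0$ it follows from $\varphi(\lambda w)\le1$ and the fact that $1/\varphi(\lambda)=O(\lambda^{\gamma+\eta})$.

Next, identify each layer with $\Z^d$ by dropping the last coordinate. On layer $j$, the function $\ab$ is the $j$-step distribution of a random walk with characteristic function $\phi(z)=\sum_l p_le^{\mathrm{i}z_l}$, where $z\in[-\pi,\pi]^d$ and $z_N=0$. All $p_l$ are positive, so
\[
c\|z\|^2\le1-|\phi(z)|^2=\sum_{l,l'}p_lp_{l'}\big(1-\cos(z_l-z_{l'})\big)\le C\|z\|^2 .
\]
Put $S_j=\sum_{x\in H_j}\ab(x)^2$. Fourier inversion and Parseval's identity give, for $j\ge1$ and $x\in\Z^N$ with $|x|=j$,
\begin{gather}
\ab(x)\le Cj^{-d/2},\qquad |\ab(x+e_i-e_{i'})-\ab(x)|\le Cj^{-(d+1)/2},\label{eq:hk1}\\
S_j\le Cj^{-d/2},\qquad S_{j-1}-S_j\le Cj^{-d/2-1}.\label{eq:hk2}
\end{gather}
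By Stirling's formula, for each $R$ there is $c_R>0$ such that
\begin{equation}\label{eq:hk3}
\ab(n)\ge c_R|n|^{-d/2},\qquad n\in\mathcal T_R .
\end{equation}
We will also use the elementary relations
\begin{equation}\label{eq:L}
j^d/d!\le L_j\le 2^dj^d,\qquad L_j/L_{j-1}=(j+d)/j\le N,\qquad j\ge1 .
\end{equation}

\section{Comparison with independent gamma variables}\label{sec:gamma}

If $q$ is Dirichlet with parameters $\alpha p_1,\dots,\alpha p_N$, then $\E(\sum_iq(i)v_i)^{-\alpha}=\prod_iv_i^{-\alpha p_i}$ for all positive $v_i$. This identity underlies the exact solutions in \cite{CLMNW,SvL}. We show that it holds as an inequality for every law, provided that $\alpha$ is small. The case $\mu\ne p$ of the lemma is needed only in Section \ref{sec:kernel}.

\begin{lemma}\label{lem:one}
There are $\alpha\in(0,\min\{1,\delta\}]$ and $C$ with the following property. If $\mu$ is a probability vector and $v\in[0,\infty)^N$ satisfies $v_i>0$ whenever $\mu_i>0$, then
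\begin{equation}\label{eq:one}
\E\Big(\sum_{i=1}^Nq(i)v_i\Big)^{-\alpha}\le e^{C\|\mu-p\|^2}\prod_{i:\mu_i>0}v_i^{-\alpha\mu_i}.
\end{equation}
\end{lemma}

\begin{proof}
Let $q_*=\min_iq(i)$ and $p_*=\min_ip_i$. By \eqref{eq:A}, $1<\E q_*^{-\delta}<\infty$. Define
\[
r_0=\frac{2\log\E q_*^{-\delta}}{\delta p_*},\qquad b_0=\frac{e^{-r_0}\E q_*}{4},\qquad
\alpha=\min\Big\{1,\delta,\frac{b_0}2,\frac1{r_0}\Big\},\qquad c_1=\frac\alpha2\min\{b_0,p_*\}.
\]
By monotone convergence we may assume that all $v_i$ are positive. By homogeneity we may assume that the numbers $y_i=\log v_i$ satisfy $\sum_ip_iy_i=0$. Put $r=\max_iy_i-\min_iy_i$ and $X=\log\sum_iq(i)e^{y_i}$. Then $|y_i|\le r$ and $|X|\le r$. We claim that
\begin{equation}\label{eq:strict}
\E e^{-\alpha X}\le\exp\big(-c_1\min\{r,r^2\}\big).
\end{equation}

Suppose that $r\le r_0$. For $0\le\theta\le1$, the second derivative of $\theta\mapsto\log\sum_iq(i)e^{\theta y_i}$ is the variance of $y$ under a distribution that gives every index mass at least $q_*e^{-r}$. This variance is at least $q_*e^{-r}r^2/2$. By Taylor's formula,
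\[
X\ge\sum_iq(i)y_i+q_*e^{-r}r^2/4,
\]
so $\E X\ge b_0r^2$. Since $|\alpha X|\le1$ and $e^{-x}\le1-x+x^2$ for $|x|\le1$,
\[
\E e^{-\alpha X}\le1-\alpha b_0r^2+\alpha^2r^2\le\exp(-\alpha b_0r^2/2).
\]

Suppose that $r>r_0$. From $0=\sum_ip_iy_i\le\max_iy_i-p_*r$ we get $X\ge p_*r+\log q_*$. By Jensen's inequality,
\[
\E e^{-\alpha X}\le e^{-\alpha p_*r}\big(\E q_*^{-\delta}\big)^{\alpha/\delta}=e^{-\alpha p_*(r-r_0/2)}\le e^{-\alpha p_*r/2}.
\]
This proves \eqref{eq:strict}.

Now let $u=\sum_i|\mu_i-p_i|$, so that $u^2\le N\|\mu-p\|^2$. We have
\[
\prod_iv_i^{\alpha\mu_i}=\exp\Big(\alpha\sum_i(\mu_i-p_i)y_i\Big)\le e^{ur}.
\]
If $u\le c_1$, then $ur-c_1\min\{r,r^2\}\le u^2/(4c_1)$ for all $r\ge0$, and \eqref{eq:one} follows from \eqref{eq:strict}. If $u>c_1$, we use $\sum_iq(i)v_i\ge q_*\prod_iv_i^{\mu_i}$. This gives \eqref{eq:one} with the factor $\E q_*^{-\alpha}$, which is at most $e^{Cu^2}$ because $u>c_1$.
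\end{proof}

From now on $\alpha$ is the constant of Lemma \ref{lem:one}.

\begin{proposition}\label{prop:gamma}
Let $\Lambda$ be a set of $k$ beads of the same height, and let $f:\Lambda\to(0,\infty)$. Then
\begin{equation}\label{eq:laplace}
\E\exp\Big(-\sum_{n\in\Lambda}f(n)W(n)\Big)\le\prod_{n\in\Lambda}\Big(1+\frac{f(n)}\alpha\Big)^{-\alpha}.
\end{equation}
Consequently, there is a constant $K\ge1$, depending only on $\alpha$, such that
\begin{equation}\label{eq:neg}
\E\Big(\sum_{n\in\Lambda}f(n)W(n)\Big)^{-s}\le K^s\prod_{n\in\Lambda}f(n)^{-s/k},\qquad 0<s\le\alpha k/2 .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\Lambda$ has height zero. Extend $f$ by zero to the rest of that layer, and to positive heights by $f(n)=\sum_iq_n(i)f(n-e_i)$. Then $f$ has finite support in each layer. By linearity and the definition of $W(\cdot)$,
\[
\sum_{|n|=t}f(n)\longrightarrow\sum_{n\in\Lambda}f(n)W(n)\qquad\text{almost surely as }t\to\infty .
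\]
Let $v=1+f/\alpha$ and $Y_t=\prod_{|n|=t}v(n)^{-\alpha}$. The function $v$ satisfies the same recursion as $f$. Given $\F_t$, the variables $v(n)$ with $|n|=t+1$ are independent. Lemma \ref{lem:one} with $\mu=p$ therefore gives
\[
\E[Y_{t+1}\mid\F_t]\le\prod_{|n|=t+1}\ \prod_{i=1}^Nv(n-e_i)^{-\alpha p_i}=Y_t .
\]
Since $e^{-x}\le(1+x/\alpha)^{-\alpha}$ for $x\ge0$, we obtain $\E\exp(-\sum_{|n|=t}f(n))\le\E Y_t\le Y_0$. Letting $t\to\infty$ proves \eqref{eq:laplace}.

Let $(\zeta_n)$ be independent gamma variables with shape $\alpha$ and mean one. The right side of \eqref{eq:laplace} equals $\E\exp(-\sum_nf(n)\zeta_n)$. Replace $f$ by $\lambda f$ and integrate against $\lambda^{s-1}d\lambda/\Gamma(s)$. Together with the inequality of arithmetic and geometric means, this gives
\[
\E\Big(\sum_nf(n)W(n)\Big)^{-s}\le\E\Big(\sum_nf(n)\zeta_n\Big)^{-s}\le\prod_nf(n)^{-s/k}\,\E\zeta_n^{-s/k}.
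\]
For $s/k\le\alpha/2$ we have $\E\zeta_n^{-s/k}\le K^{s/k}$, where $K=\|1/\zeta_n\|_{\alpha/2}<\infty$.
\end{proof}

Taking $k=1$ shows that $\E W^{-\alpha/2}<\infty$, so $W>0$ almost surely. Letting $f\to0$ in \eqref{eq:laplace} shows that $\E W\ge1$. Fatou's lemma gives the reverse inequality, so $\E W=1$.

\section{Small loads for fractions with polynomial tails}\label{sec:poly}

For a bead $n$, a direction $i$ and an integer $k\ge1$, consider the ray $n+e_i,\dots,n+ke_i$ and put
\[
Q_k(n,i)=\prod_{l=1}^kq_{n+le_i}(i),\qquad B_k(n,i)=\sum_{j=1}^kW(n+je_i).
\]
By \eqref{eq:rec}, $W(n)\ge Q_k(n,i)W(n+je_i)$ for each $j\le k$. Hence
\begin{equation}\label{eq:ray}
W(n)\ge Q_k(n,i)B_k(n,i)/k .
\end{equation}
The factor $Q_k(n,i)$ has the same finite negative moments as $q(i)$. The next lemma shows that $B_k(n,i)$ has as many as we need when the ray is long.

\begin{lemma}\label{lem:ray}
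If $0<s\le\alpha k/2$, then $\E B_k(n,i)^{-s}<\infty$.
\end{lemma}

\begin{proof}
Fix $i'\ne i$. For $1\le j\le k$ let
\[
m_j=n+je_i+(k-j)e_{i'},\qquad f_j=\prod_{l=1}^{k-j}q_{n+je_i+le_{i'}}(i').
\]
The $m_j$ are distinct beads of height $|n|+k$, and $B_k(n,i)\ge\sum_jf_jW(m_j)$ by \eqref{eq:rec}. The $f_j$ involve disjoint sets of beads, all of height at most $|n|+k$. They are therefore independent of one another and of the vector $(W(m_j))_j$. Conditioning on them and using \eqref{eq:neg},
\[
\E B_k(n,i)^{-s}\le K^s\prod_{j=1}^k\big(\E\, q(i')^{-s/k}\big)^{k-j}.
\]
This is finite because $s/k\le\delta$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $0\le s<\kappa$, $0\le\sigma\le\delta/2$ and $i\ne j$. Then
\[
\E\big[W(e_i)^{-s}\,W(e_j)^{-\sigma}\big]<\infty .
\]
\end{lemma}

\begin{proof}
By stationarity we may replace the pair $(e_i,e_j)$ by $(0,m)$, where $m=e_j-e_i$. Write $s=s_1+\dots+s_N$ with $0\le s_l<\gamma_l$, and put $s_0=\sigma$. Choose $\theta\in(1,2]$ with $\theta s_l<\gamma_l$ for $1\le l\le N$, and let $\theta'$ be the conjugate exponent. Set
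\[
Q^{(0)}=Q_k(m,j),\quad B^{(0)}=B_k(m,j),\qquad Q^{(l)}=Q_k(0,l),\quad B^{(l)}=B_k(0,l)\quad(1\le l\le N).
\]
Applying \eqref{eq:ray} along all $N+1$ rays and then H\"older's inequality,
\[
\E\big[W(0)^{-s}W(m)^{-\sigma}\big]\le k^{s+\sigma}\,\Big\|\prod_{l=0}^N\big(Q^{(l)}\big)^{-s_l}\Big\|_\theta\ \prod_{l=0}^N\big\|\big(B^{(l)}\big)^{-s_l}\big\|_{(N+1)\theta'} .
\]
The $N$ rays from the origin are disjoint and lie in $\Z_+^N$. The ray from $m$ misses them, because the $i$-th coordinate of each of its beads is $-1$. So the $Q^{(l)}$ are independent, and the first norm is finite for every $k$ by the choice of $\theta$. The remaining norms are finite for large $k$ by Lemma \ref{lem:ray}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
The first assertion is Lemma \ref{lem:two} with $\sigma=0$.

In the identity
\begin{equation}\label{eq:onestep}
W=\sum_{i=1}^Nq_{e_i}(i)\,W(e_i),
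\end{equation}
the $N$ fractions belong to different beads. They are independent of one another and of the vector $(W(e_i))_i$. By Markov's inequality, $\max_iW(e_i)\le2N$ with probability at least $1/2$. This proves \eqref{eq:easy}.

Suppose that the fractions have a common law and that $s>\kappa=N\gamma_1$. Choose $\gamma'\in(\gamma_1,s/N)$. By the definition of $\gamma_1$, there are arbitrarily small $u$ with $\PP(q(1)\le u)\ge u^{\gamma'}$. For such $u$, \eqref{eq:easy} gives $\E W^{-s}\ge\frac12(2N^2u)^{-s}u^{N\gamma'}$, which tends to infinity as $u\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $W_i=W(e_i)$ and $\eta=\delta/(4N)$. We first show that
\begin{equation}\label{eq:joint}
\E\prod_{l=1}^NW_l^{-s_l}<\infty\qquad\text{whenever }|s_l-\gamma_l|\le\eta\text{ for all }l.
\end{equation}
Each such $s_l$ is at least $\delta/2$, and $s:=\sum_ls_l-\delta/2$ lies in $[0,\kappa)$. If $W_i$ is the smallest of $W_1,\dots,W_N$ and $j\ne i$, then $\prod_lW_l^{-s_l}\le W_i^{-s}W_j^{-\delta/2}$. Therefore
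\[
\prod_lW_l^{-s_l}\le\sum_{i\ne j}W_i^{-s}W_j^{-\delta/2},
\]
and \eqref{eq:joint} follows from Lemma \ref{lem:two}. In particular $A<\infty$. Clearly $A>0$.

(i) Let $\varphi_i$ be the Laplace transform of $q(i)$. It is regularly varying with index $-\gamma_i$. By \eqref{eq:onestep},
\[
\frac{\E e^{-\lambda W}}{\prod_i\varphi_i(\lambda)}=\E\prod_{i=1}^N\frac{\varphi_i(\lambda W_i)}{\varphi_i(\lambda)} .
\]
As $\lambda\to\infty$, the integrand tends to $\prod_iW_i^{-\gamma_i}$. By \eqref{eq:potter} and \eqref{eq:joint}, it is dominated by an integrable random variable. Hence $\E e^{-\lambda W}\sim A\prod_i\varphi_i(\lambda)$, which is regularly varying with index $-\kappa$. Applying \eqref{eq:karamata} to $W$ and to each $q(i)$ gives the result.

(ii) Extend $h_i$ by zero to $(1,\infty)$. Given $W_1,\dots,W_N$, the sum \eqref{eq:onestep} has independent terms with densities $x\mapsto W_i^{-\gamma_i}x^{\gamma_i-1}h_i(x/W_i)$. Let $\Delta=\{x\in(0,1)^N:\sum_ix_i=1\}$, with measure $dx=dx_1\cdots dx_{N-1}$. Convolving and taking expectations, we see that $W$ has density
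\[
g(v)=v^{\kappa-1}\,\E\Big[\prod_{i=1}^NW_i^{-\gamma_i}\int_\Delta\prod_{i=1}^Nx_i^{\gamma_i-1}h_i(vx_i/W_i)\,dx\Big].
\]
The $h_i$ are bounded and $A<\infty$, so dominated convergence applies as $v\to0$. Since $\int_\Delta\prod_ix_i^{\gamma_i-1}dx=\prod_i\Gamma(\gamma_i)/\Gamma(\kappa)$, the result follows.
\end{proof}

\section{Small loads for fractions with thin tails}\label{sec:thin}

Throughout this section the assumptions of Theorem \ref{thm:thin} are in force. In particular, $p_i=1/N$. By Jensen's inequality, $\Psi$ is non-decreasing and $\Psi\ge\log N$. Hence $G$ is non-decreasing. We begin with the upper bound.

\begin{lemma}\label{lem:upper}
For $s\ge1$ we have $\log\|1/W\|_s\le C\,G(Cs)$.
\end{lemma}

\begin{proof}
Let $T\ge1$ be the smallest integer with $L_T\ge2s/\alpha$. By \eqref{eq:L}, $L_T\le2Ns/\alpha$ and $T^d\le C_1s$, where $C_1=2N!/\alpha$. Put
\[
U_j=\frac1{L_j}\sum_{n\in H_j}\log a(n).
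\]
Use the second identity in \eqref{eq:rec}, condition on $\F_T$, and apply \eqref{eq:neg}. This gives
\begin{equation}\label{eq:UT}
\E W^{-s}\le K^s\,\E e^{-sU_T}.
\end{equation}

Let $q_n^*=\min_iq_n(i)$. For $n\in H_j$ with $j\ge1$, \eqref{eq:dual} implies
\[
\log a(n)\ge\log q_n^*+\sum_{i:n_i>0}\frac{n_i}{j}\log a(n-e_i).
\]
When we sum over $n\in H_j$, each $m\in H_{j-1}$ receives total weight $\sum_i(m_i+1)/j=(j+d)/j=L_j/L_{j-1}$. Thus
\[
U_j\ge U_{j-1}+\frac1{L_j}\sum_{n\in H_j}\log q_n^*,\qquad U_0=0.
\]
The $q_n^*$ are independent, and $\E(q_n^*)^{-u}\le Ne^{u\Psi(u)}$. So \eqref{eq:UT} yields
\[
\log\|1/W\|_s\le\log K+\sum_{j=1}^T\Big(\Psi(s/L_j)+\frac{L_j}{s}\log N\Big).
\]
For $j\le T$ we have $s/L_j\le C_1s/j^d$ and $L_j/s\le2N/\alpha$. Since $\Psi\ge\log N$ and $T\le(C_1s)^{1/d}$, the right side is at most $C\,G(C_1s)$.
\end{proof}

For the lower bound we construct environments that divert weight from the origin. For $n\in\Z_+^N\setminus\{0\}$, let $i(n)$ be the smallest index at which the maximal coordinate of $n$ is attained. Call the step from $n$ to $n-e_{i(n)}$ \emph{marked}, and call $|n|$ its height.

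\begin{lemma}\label{lem:marked}
Every path from $H_T$ to the origin with steps in $\{-e_1,\dots,-e_N\}$ contains distinct marked steps with heights $t_1,\dots,t_{\lceil T/N\rceil}$ such that $t_k\le N(k-1)+1$.
\end{lemma}

\begin{proof}
The path stays in $\Z_+^N$. Its maximal coordinate starts at a value at least $\lceil T/N\rceil$ and decreases to zero in unit steps. Consider the step at which it drops from $k$ to $k-1$. Just before this step exactly one coordinate equals $k$, and the others are at most $k-1$. So the step is marked, and its height is at most $k+(N-1)(k-1)$.
\end{proof}

By \eqref{eq:rec}, $\E[W\mid\F_T]=M_T$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\E W^{-s}\ge\E M_T^{-s},\qquad s>0,\ T\ge1.
\end{equation}
The first construction uses a small bias at a large number of beads.

\begin{lemma}\label{lem:cone}
For all large $s$ we have $\log\|1/W\|_s\ge c\,s^{1/d}$.
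\end{lemma}

\begin{proof}
Since $q(1)$ has mean $1/N$ and is not constant, there is $b<1/N$ with $\PP(q(1)\le b)>0$. Consider the event that $q_n(i(n))\le b$ for all $n\in H_1\cup\dots\cup H_T$. Its probability is at least $\exp(-C_2T^N)$ for a constant $C_2>0$.

Fix an environment in this event. Run the walk from $n\in H_T$ until it reaches the origin or leaves $\Z_+^N$. It makes at most $T$ steps, and each is marked with conditional probability at most $b$. So the number of marked steps is stochastically dominated by a binomial variable with parameters $T$ and $b$. By Lemma \ref{lem:marked} and Hoeffding's inequality, $a(n)\le e^{-2c_2T}$, where $c_2=(1/N-b)^2$. Hence $M_T\le L_Te^{-2c_2T}\le e^{-c_2T}$ for large $T$.

Now \eqref{eq:jensen} gives $\log\|1/W\|_s\ge c_2T-C_2T^N/s$. Take $T=\lfloor(c_2s/(2C_2))^{1/d}\rfloor$.
\end{proof}

The second construction uses very small fractions. Define
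\[
I(x)=-\log\PP(q(1)\le e^{-x}),\qquad J(u)=\sup_{x\ge0}\big(ux-I(x)\big)\ge0 .
\]
For $u>0$ the supremum is attained, because $x\mapsto e^{ux}\PP(q(1)\le e^{-x})$ is upper semicontinuous and tends to zero at infinity. We have
\begin{equation}\label{eq:J}
J(u)\le u\Psi(u)\le\tfrac12J(2u)+\log2 .
\end{equation}
The first inequality is Markov's. For the second, note that $\PP(q(1)^{-u}\ge y)\le\min\{1,e^{J(2u)}y^{-2}\}$ for all $y>0$, and integrate over $y$.

\begin{proof}[Proof of Theorem \ref{thm:thin}]
In view of Lemma \ref{lem:upper}, only the lower bound remains. Let $C_3=2^{d+1}N$, $s\ge C_3$ and $T=\lfloor(s/C_3)^{1/d}\rfloor$. For $1\le j\le T$, put $u_j=s/(NL_j)$ and let $x_j$ attain the supremum defining $J(u_j)$. Adding the two inequalities that express the optimality of $x_j$ and $x_{j+1}$ gives $(u_j-u_{j+1})(x_j-x_{j+1})\ge0$. Hence $x_1\ge\dots\ge x_T\ge0$.

Consider the event that $q_n(i(n))\le e^{-x_j}$ for all $n\in H_j$ and all $1\le j\le T$. It has probability $\exp(-\sum_jL_jI(x_j))$. On this event, Lemma \ref{lem:marked} shows that every path from $H_T$ to the origin has probability at most
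\[
\exp\Big(-\sum_{k=1}^{\lceil T/N\rceil}x_{N(k-1)+1}\Big)\le\exp\Big(-\frac1N\sum_{j=1}^Tx_j\Big).
\]
There are $N^T$ such paths, and $M_T$ is the sum of their probabilities. By \eqref{eq:jensen} and \eqref{eq:J},
\begin{align*}
\log\E W^{-s}&\ge-sT\log N+\sum_{j=1}^TL_jJ(u_j)\\
&\ge-sT\log N+\sum_{j=1}^T\Big(\frac sN\,\Psi\Big(\frac{s}{2NL_j}\Big)-2L_j\log2\Big).
\end{align*}
By \eqref{eq:L}, $2NL_j\le C_3j^d\le s$ for $j\le T$. Dividing by $s$, we get
\[
\log\|1/W\|_s\ge N^{-1}G(s/C_3)-T\log(4N).
\]
For large $s$, Lemma \ref{lem:cone} gives $T\le C\log\|1/W\|_s$. The lower bound follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thin}]
If $\beta<\infty$, then $J(u)\asymp u^{\beta/(\beta-1)}$. By \eqref{eq:J}, $\Psi(u)$ is then comparable to $u^{1/(\beta-1)}$ on $[1,\infty)$. If $\beta=\infty$, then $\Psi$ is bounded above and below. Summing over $j$, we find that $G(s)\asymp\rho(s)$, where
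\[
\rho(s)=s^{1/(\beta-1)}\ \text{ if }\beta<N,\qquad \rho(s)=s^{1/d}\log s\ \text{ if }\beta=N,\qquad \rho(s)=s^{1/d}\ \text{ if }\beta>N .
\]
By Theorem \ref{thm:thin}, there are constants $c_4,C_4$ such that $c_4\rho(s)\le\log\|1/W\|_s\le C_4\rho(s)$ for large $s$.

Let $\ell$ be large and choose $s$ with $C_4\rho(s)=\ell/2$. Markov's inequality gives $\PP(W\le e^{-\ell})\le e^{-s\ell/2}$. Next choose $s$ with $c_4\rho(s)=\ell+1$. Then $\frac12\E W^{-s}\ge e^{s\ell}$, and the Paley--Zygmund inequality gives
\[
\PP(W\le e^{-\ell})\ge\frac{(\E W^{-s})^2}{4\,\E W^{-2s}}\ge\frac14\exp\big(-2sC_4\rho(2s)\big)\ge\frac14e^{-Cs\ell}.
\]
Both choices of $s$ are comparable to $\rho^{-1}(\ell)$, so $-\log\PP(W\le e^{-\ell})\asymp\ell\,\rho^{-1}(\ell)$. In the three cases, $\rho^{-1}(\ell)$ is comparable to $\ell^{\beta-1}$, $(\ell/\log\ell)^d$ and $\ell^d$, respectively.
\end{proof}

\section{Transition probabilities in typical directions}\label{sec:kernel}

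We return to a general law satisfying \eqref{eq:A}. The proof of Theorem \ref{thm:kernel} combines two estimates. The first bounds a negative moment of $a(n)$ with a polynomial loss. The second shows that $Z(n)$ is close to $W$ outside an event of polynomially small probability.

\begin{lemma}\label{lem:crude}
For $t\ge1$ and $n\in H_t$,
\[
\E\, a(n)^{-\alpha}\le(2t)^C\exp\big(C\|n-tp\|^2/t\big).
\]
\end{lemma}

\begin{proof}
Take an urn with $n_i$ balls of color $i$, and remove balls one at a time uniformly at random. Let $f_j$ be the distribution on $H_j$ of its contents when $j$ balls remain. From the state $m\in H_j$ the urn moves to $m-e_i$ with probability $m_i/j$. Define
\[
Y_j=\prod_{m\in H_j}a(m)^{-\alpha f_j(m)},
\]
so that $Y_0=1$ and $Y_t=a(n)^{-\alpha}$. Given $\F_{j-1}$, the factors of $Y_j$ are independent. Since $f_j(m)\le1$, Jensen's inequality and Lemma \ref{lem:one} with $\mu=m/j$ give
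\[
\E[Y_j\mid\F_{j-1}]\le\prod_{m\in H_j}\E\big[a(m)^{-\alpha}\mid\F_{j-1}\big]^{f_j(m)}
\le Y_{j-1}\exp\Big(C\sum_{m\in H_j}f_j(m)\,\|m/j-p\|^2\Big).
\]
Under $f_j$, the coordinate $m_i$ is hypergeometric, with mean $jn_i/t$ and variance at most $j/4$. The last sum is therefore at most $\|n/t-p\|^2+N/(4j)$. Iterating over $j=1,\dots,t$ proves the lemma.
\end{proof}

Let $D(0)=1$, and for $m\in\Z_+^N\setminus\{0\}$ let
\[
D(m)=\sum_{i=1}^N\big(q_m(i)-p_i\big)\,a(m-e_i).
\]
For $m\ne0$, the variable $D(m)$ has conditional mean zero given all other $q_{m'}$ with $|m'|\le|m|$. So the $D(m)$ are orthogonal in $L^2$. Induction on the height in \eqref{eq:dual} gives
\begin{equation}\label{eq:duhamel}
a(n)=\sum_{m\in\Z_+^N}\ab(n-m)D(m),\qquad M_t=\sum_{m\in\Z_+^N,\ |m|\le t}D(m).
\end{equation}
Put $u(m)=\E D(m)^2$ on $\Z_+^N$ and $u=0$ elsewhere. As in \cite[Sec.~5]{BB}, we control $u$ through a renewal relation whose kernel has mass less than one.

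\begin{lemma}\label{lem:renewal}
For $j\ge1$,
\[
\max_{m\in H_j}u(m)\le Cj^{-d-1},\qquad\sum_{m\in H_j}u(m)\le Cj^{-d/2-1}.
\]
\end{lemma}

\begin{proof}
For $v\in\mathbb R^N$ let
\[
\mathcal V(v)=\sum_ip_iv_i^2-\Big(\sum_ip_iv_i\Big)^2=\sum_{i<i'}p_ip_{i'}(v_i-v_{i'})^2 .
\]
By the law of total variance,
\[
\Var\Big(\sum_iq(i)v_i\Big)=\mathcal V(v)-\sum_{i<i'}\E[q(i)q(i')](v_i-v_{i'})^2\le\theta\,\mathcal V(v),
\]
where $\theta=1-\min_{i<i'}\E[q(i)q(i')]/(p_ip_{i'})\in[0,1)$. Define
\[
k(x)=\mathcal V\big(\ab(x-e_1),\dots,\ab(x-e_N)\big),
\]
which vanishes outside $\Z_+^N\setminus\{0\}$. Since $\mathcal V$ is a quadratic form, \eqref{eq:duhamel} and orthogonality give, for $m\ne0$,
\[
u(m)\le\theta\,\E\,\mathcal V\big(a(m-e_1),\dots,a(m-e_N)\big)=\theta\sum_{m'}k(m-m')\,u(m').
\]
By induction on the height, $u\le\sum_{l\ge0}\theta^lk^{*l}$, where $k^{*l}$ is the $l$-fold convolution on $\Z^N$.

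We have $\sum_{x\in H_j}k(x)=S_{j-1}-S_j$. As $S_0=1$ and $S_j\to0$, the function $k$ is a probability distribution. By \eqref{eq:hk1} and \eqref{eq:hk2},
\[
\max_{x\in H_j}k(x)\le Cj^{-d-1},\qquad\sum_{x\in H_j}k(x)\le Cj^{-d/2-1}.
\]
If a sum of $l$ vectors has height $j$, then one of them has height at least $j/l$. Conditioning on the other $l-1$ vectors, we obtain
\[
\max_{m\in H_j}k^{*l}(m)\le Cl\,(l/j)^{d+1},\qquad\sum_{m\in H_j}k^{*l}(m)\le Cl\,(l/j)^{d/2+1}.
\]
Multiply by $\theta^l$ and sum over $l\ge1$.
\end{proof}

The next lemma is a local limit theorem of a familiar type (compare \cite{BMP,BCR,DG}). We include a proof because we need a pointwise rate.

\begin{lemma}\label{lem:llt}
For every $R$ there is $C_R$ such that $\E(Z(n)-W)^2\le C_R|n|^{-1/4}$ for all $n\in\mathcal T_R$.
\end{lemma}

\begin{proof}
Let $t=|n|$. By Lemma \ref{lem:renewal}, $u$ is summable, so $W=\sum_mD(m)$ in $L^2$. By \eqref{eq:duhamel},
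\begin{equation}\label{eq:err}
\E(Z(n)-W)^2=\sum_{m\in\Z_+^N\setminus\{0\}}\Big(\frac{\ab(n-m)}{\ab(n)}-1\Big)^2u(m).
\end{equation}

Suppose that $m\in H_j$ with $1\le j\le t/2$. We have $\ab(n)=\sum_{m'\in H_j}\ab(m')\,\ab(n-m')$, and any two points of $H_j$ are joined by at most $j$ moves of the form $e_i-e_{i'}$. By \eqref{eq:hk1} and \eqref{eq:hk3},
\[
\Big|\frac{\ab(n-m)}{\ab(n)}-1\Big|\le C_R\min\{1,j/\sqrt t\}.
\]
By Lemma \ref{lem:renewal}, these terms contribute at most $C_R\sum_{j\ge1}\min\{1,j^2/t\}\,j^{-3/2}\le C_Rt^{-1/4}$ to \eqref{eq:err}.

By the same lemma, \eqref{eq:hk2} and \eqref{eq:hk3}, the terms with $|m|>t/2$ contribute at most
\[
2\sum_{|m|>t/2}u(m)+\frac{2}{\ab(n)^2}\max_{|m|>t/2}u(m)\sum_{j=0}^{t}S_j
\le Ct^{-1/2}+C_R\,t^{d}\,t^{-d-1}\,t^{1/2}.
\]
This is at most $C_Rt^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Let $n\in\mathcal T_R$ and $t=|n|$, and consider the event $E=\{|Z(n)-W|>W/2\}$. Put $\eps=t^{-1/16}$. Since $\E W^{-\alpha/2}<\infty$, Lemma \ref{lem:llt} gives
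\[
\PP(E)\le\PP(W\le\eps)+\PP\big(|Z(n)-W|>\eps/2\big)\le C\eps^{\alpha/2}+C_Rt^{-1/4}\eps^{-2}\le C_Rt^{-\alpha/32}.
\]
We have $Z(n)\ge a(n)$, so Lemma \ref{lem:crude} gives $\E Z(n)^{-\alpha}\le C_Rt^{C_5}$, with $C_5$ independent of $R$. For $0<s\le\alpha/2$, H\"older's inequality yields
\[
\E Z(n)^{-s}\le2^s\,\E W^{-s}+\big(\E Z(n)^{-\alpha}\big)^{s/\alpha}\,\PP(E)^{1/2}\le C+C_R\,t^{C_5s/\alpha-\alpha/64}.
\]
The first assertion follows with $s_0=\min\{\alpha/2,\ \alpha^2/(64C_5)\}$.

For every $k$ there is $C_k$ such that $|\log x|^k\le C_k(x+x^{-s_0})$ for all $x>0$. Since $\E Z(n)=1$, the variables $\log Z(n)$, $n\in\mathcal T_R$, are bounded in every $L^k$. By Lemma \ref{lem:llt} and the positivity of $W$, they converge to $\log W$ in probability, and hence in every $L^k$. Finally, $\log a(n)$ and $\log Z(n)$ differ by a constant, so they have the same variance.
\end{proof}

\begin{thebibliography}{99}

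\bibitem{BB} S. Banerjee and K. Burdzy. Rates of convergence to equilibrium for potlatch and smoothing processes. \emph{Ann. Probab.} 49 (2021).

\bibitem{BHL} G. Barraquand, A. K. Hartmann and P. Le Doussal. Random walks in Dirichlet random environment in dimension $d+1$. arXiv:2607.20279 (2026).

\bibitem{BA} I. Ben-Ari. Large deviations for partition functions of directed polymers in an IID field. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009).

\bibitem{BCR} N. Berger, M. Cohen and R. Rosenthal. Local limit theorem and equivalence of dynamic and static points of view for certain ballistic random walks in i.i.d.\ environments. \emph{Ann. Probab.} 44 (2016).

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{BMP} C. Boldrighini, R. A. Minlos and A. Pellegrinotti. Almost-sure central limit theorem for a Markov model of random walk in dynamical random environment. \emph{Probab. Theory Related Fields} 109 (1997).

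\bibitem{CBCW} P. Claudin, J.-P. Bouchaud, M. E. Cates and J. P. Wittmer. Models of stress fluctuations in granular media. \emph{Phys. Rev. E} 57 (1998). arXiv:cond-mat/9710100.

\bibitem{CLMNW} S. N. Coppersmith, C.-h. Liu, S. Majumdar, O. Narayan and T. A. Witten. Model for force fluctuations in bead packs. \emph{Phys. Rev. E} 53 (1996). arXiv:cond-mat/9511105.

\bibitem{CD} J. T. Cox and R. Durrett. Some limit theorems for percolation processes with necessary and sufficient conditions. \emph{Ann. Probab.} 9 (1981).

\bibitem{CGM} M. Cranston, D. Gauthier and T. S. Mountford. On large deviation regimes for random media models. \emph{Ann. Appl. Probab.} 19 (2009).

\bibitem{DP} H. Drillick and S. Parekh. Random walks in space-time random media in all spatial dimensions: the full subcritical fluctuation regime. arXiv:2510.22155 (2025).

\bibitem{DG} A. Dunlap and Y. Gu. A quenched local limit theorem for stochastic flows. \emph{J. Funct. Anal.} 282 (2022).

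\bibitem{FF} P. A. Ferrari and L. R. G. Fontes. Fluctuations of a surface submitted to a random average process. \emph{Electron. J. Probab.} 3 (1998).

\bibitem{LP} D. A. Levin and Y. Peres. P\'olya's theorem on random walks via P\'olya's urn. \emph{Amer. Math. Monthly} 117 (2010).

\bibitem{Liu} C.-h. Liu, S. R. Nagel, D. A. Schecter, S. N. Coppersmith, S. Majumdar, O. Narayan and T. A. Witten. Force fluctuations in bead packs. \emph{Science} 269 (1995).

\bibitem{QLiu} Q. Liu. Asymptotic properties and absolute continuity of laws stable by random weighted mean. \emph{Stochastic Process. Appl.} 95 (2001).

\bibitem{Nash} J. Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958).

\bibitem{RAS} F. Rassoul-Agha and T. Sepp\"al\"ainen. An almost sure invariance principle for random walks in a space-time random environment. \emph{Probab. Theory Related Fields} 133 (2005).

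\bibitem{Sau} F. Sau. Concentration and local smoothness of the averaging process. \emph{Electron. J. Probab.} 29 (2024).

\bibitem{SHSS} J. H. Snoeijer, M. van Hecke, E. Somfai and W. van Saarloos. Packing geometry and statistics of force networks in granular media. \emph{Phys. Rev. E} 70 (2004), 011301.

\bibitem{SvL} J. H. Snoeijer and J. M. J. van Leeuwen. Force correlations in the $q$-model for general $q$-distributions. \emph{Phys. Rev. E} 65 (2002). arXiv:cond-mat/0202120.

\end{thebibliography}

\end{document}
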